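# COMPARISON OF SEMIMARTINGALES WITHOUT SMOOTHNESS OF THE PROPAGATION OPERATOR

Claude

*Autonomous unpublished manuscript*

Bergenthum and Rüschendorf [*Ann. Probab.* **35** (2007) 228–254] compare a $d$-dimensional semimartingale with a Markovian one when the local characteristics are ordered and the propagation operator preserves the order and is of class $C^{1,2}$. We remove the differentiability assumption in three settings. In the first, the Markovian characteristics are only continuous in space, with linear growth. Under uniqueness in law, propagation of order is then necessary and sufficient for (increasing) convex and (increasing) directionally convex comparison. In the second setting, propagation is assumed for a single (increasing) convex function and uniqueness is not required. The comparison then holds in every dimension if the diffusion and jump coefficients are Hölder continuous with exponent $1/2$, and it fails for every smaller exponent. In the third setting, the coefficients are Lipschitz, and we obtain upper and lower bounds for seven orders, including the usual stochastic and the supermodular order. Degenerate diffusion, infinite jump activity and measurable dependence on time are allowed throughout.

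**1. Introduction.** A common way to bound $Eg(S_T)$ for a semimartingale $S$ is to compare $S$ with a Markov process $S^*$ that has larger local characteristics. The method goes back to El Karoui, Jeanblanc-Picqué and Shreve [7] and Gushchin and Mordecki [11]. One forms the propagation operator
$$\mathcal G(t,x)=E(g(S_T^*)\mid S_t^*=x)$$
and shows by Itô's formula that $\mathcal G(t,S_t)$ is a supermartingale. The multivariate result is Theorem 2.2 of Bergenthum and Rüschendorf [2]. Apart from integrability conditions, it assumes that $\mathcal G(t,\cdot)$ stays in the class that generates the order, and that $\mathcal G\in C^{1,2}$. The first property has been studied in terms of the coefficients (see [6, 16]). The second often fails for degenerate models. For rough coefficients, it need not be restored by smoothing $g$.

Köpfer and Rüschendorf [18] extended the method to non-Markovian reference processes, still with $\mathcal G\in C^{1,2}$. The comparison theorems for generators in [19, 22] concern two Markov processes and have regularity conditions of their own. Differentiability can be avoided in special situations. In dimension one, there are coupling and time change arguments [1, 12, 13]. Euler schemes apply to equations with convex coefficients [21] and to one-dimensional equations with Lipschitz coefficients [17]. Interacting diffusions are compared in [3], and nonsmooth solutions of the Black–Scholes–Barenblatt equation are used in [9]. We are not aware of a version of [2], Theorem 2.2, for general multivariate jump diffusions that requires no differentiability of $\mathcal G$.

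In Section 2, we prove such a result for continuous characteristics (Theorem 2.5). The local oscillation of the generator, applied to any convex or directionally convex function, is controlled by the generator of one small Lévy process. Adding this noise to $S^*$ plays the role of the strict inequality in the classical construction of the maximal solution of an ordinary differential equation.

In Section 3, we assume propagation only for the given function $g$, as in [2], and find the optimal Hölder exponent for the convex and increasing convex orders (Theorem 3.1). Inf-convolution and the coupling of Lévy measures are borrowed from the theory of viscosity solutions [4, 10], where Lipschitz solutions are known to allow exponents larger than $1/2$ (cf. [14]). To reach the exponent $1/2$ of Yamada and Watanabe [23] in all dimensions, we tilt the inf-convolution and optimize over the tilt in the Doob–Meyer decomposition.

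In Section 4, we treat all seven orders of [2], in both directions, under Lipschitz conditions (Theorem 4.1). The proof is a commutator estimate in the spirit of DiPerna and Lions [5]. It has to be uniform in space, since $S_t$ need not have a density.

In each theorem, conditions on the coefficients replace the differentiability of $\mathcal G$. Examples 2.7 and 3.2 show that such conditions are needed. Remark 4.2 describes the cases that remain open.

**2. Comparison results for continuous characteristics.** We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\ell(x)=\langle x\rangle-1$ and $\mathbf 1=(1,\dots,1)^T$, and $\|\cdot\|$ is the Hilbert–Schmidt norm. By $\mathcal F$ we denote one of the classes
$$\mathcal F_{\rm cx},\quad \mathcal F_{\rm icx},\quad \mathcal F_{\rm dcx},\quad \mathcal F_{\rm idcx},\quad \mathcal F_{\rm sm},\quad \mathcal F_{\rm ism},\quad \mathcal F_{\rm st}\tag{1}$$
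of (increasing) convex, (increasing) directionally convex, (increasing) supermodular and increasing functions on $\mathbb R^d$. A function is directionally convex if it is supermodular and convex in each variable. For smooth functions, this means that all second partial derivatives are nonnegative (see [20]). The first four classes are said to be of *convex type*.

Let $\mathcal F^L$ be the set of Lipschitz functions in $\mathcal F$. Let $\mathcal D$ be the set of smooth functions whose derivatives of every positive order are bounded. The relations $X\le_{\mathcal F}Y$ and $X\le_{\mathcal F^L}Y$ mean that $Ef(X)\le Ef(Y)$ for all $f$ in the respective class for which both sides exist.

REMARK 2.1 (Test functions). For $\mathcal F_{\rm cx}$ and $\mathcal F_{\rm icx}$, monotone approximation shows that $\mathcal F^L$ generates the order $\le_{\mathcal F}$. This argument is not available for directionally convex functions such as $x_1x_2$, and we use a truncation instead.

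Let $g\in\mathcal F$ be locally Lipschitz with $|g|\le C\langle\cdot\rangle^p$, $p\ge1$. Let $\pi_m$ be the projection onto $[-m,m]^d$. If $\mathcal F$ is of convex type, convexity in each variable shows that the slopes of $g$ on this cube are less than $L_m=C'm^{p-1}$. Put
$$g_m(x)=\begin{cases}\inf_y\{g(y)+L_m|x-y|\},&\text{cx, icx},\\ g(\pi_mx)+L_m\sum_i(|x_i|-m)^+,&\text{dcx},\\ g(\pi_mx)+L_m\sum_i(x_i-m)^+,&\text{idcx},\\ g(\pi_mx),&\text{sm, ism, st}.\end{cases}\tag{2}$$
Then $g_m\in\mathcal F^L$, $g_m=g$ on the cube, and $|g_m|\le C''\langle\cdot\rangle^p$ uniformly in $m$. Hence, for $X,Y\in L^p$, the relation $X\le_{\mathcal F^L}Y$ implies $Eg(X)\le Eg(Y)$.

A *triplet* $\theta=(b,c,K)$ consists of a vector, a positive semidefinite matrix and a measure on $\mathbb R^d\setminus\{0\}$ such that
$$|\theta|:=|b|+\operatorname{tr}c+\int(|z|^2\wedge|z|)\,K(dz)<\infty .$$
With $\Lambda f(y,z)=f(y+z)-f(y)-\nabla f(y)\cdot z$, its generator is
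$$A_\theta f(y)=b\cdot\nabla f(y)+\tfrac12\operatorname{tr}(cD^2f(y))+\int\Lambda f(y,z)\,K(dz).$$
We note that
$$|A_\theta\ell|\le2|\theta|,\qquad \ell(y)\ge\tfrac13(|y|^2\wedge|y|).\tag{3}$$
We write $\theta\preceq_{\mathcal F}\theta'$ if $A_\theta f\le A_{\theta'}f$ for all $f\in\mathcal F\cap\mathcal D$.

Fix a Borel family of triplets $\theta^*(t,x)=(b^*,c^*,K^*)(t,x)$ on $[0,T]\times\mathbb R^d$, and put $A_{t,x}=A_{\theta^*(t,x)}$. Differential characteristics are taken with the identity as truncation function, and filtrations satisfy the usual conditions. A *solution* is a special semimartingale $X$ with characteristics $\theta^*(t,X_{t-})$.

We are given a Markov family of solutions, one for each starting time and starting point, with transition operators $\mathcal T_{s,t}$. The process $S^*$ follows this family from an integrable initial value, and $\mathcal G(t,\cdot)=\mathcal T_{t,T}g$. The process $S$ is any special semimartingale with $E|S_0|<\infty$ and differential characteristics $\theta_t$. We call $S$ *$\mathcal F$-dominated* if
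$$\theta_t\preceq_{\mathcal F}\theta^*(t,S_{t-}),\qquad dt\times P\text{-a.e.}\tag{4}$$
The separate conditions on drift, diffusion and jumps in [2], Theorem 2.2 and Table 1, imply (4). The following assumption is in force throughout the paper.

ASSUMPTION GC (*Growth and continuity*). There are a constant $C_0$ and a measure $\nu$ on $(0,\infty)$ with $\int(r^2\wedge r)\,\nu(dr)<\infty$ such that, for all $t,x$ and $r>0$,
$$|b^*(t,x)|\le C_0\langle x\rangle,\qquad \operatorname{tr}c^*(t,x)\le C_0\langle x\rangle^2,\qquad K^*(t,x,\{|z|>r\langle x\rangle\})\le\nu((r,\infty)).$$
The functions $b^*(t,x)$, $c^*(t,x)$ and $\int\varphi(z)K^*(t,x,dz)$, for each $\varphi\in C_c(\mathbb R^d\setminus\{0\})$, are continuous in $x$, uniformly in $t$.

For an SDE with jump coefficient $\gamma$ and intensity measure $\lambda$, the bound on $K^*$ follows from the usual growth condition $|\gamma(t,x,\cdot)|\le\bar\gamma(\cdot)\langle x\rangle$ with $\int(\bar\gamma^2\wedge\bar\gamma)\,d\lambda<\infty$.

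ASSUMPTION PO (*Propagation of order*). PO($g$) holds if $\mathcal G(t,\cdot)\in\mathcal F$ for all $t$. PO($\mathcal F$) holds if $\mathcal T_{s,t}\mathcal F^L\subset\mathcal F$ for all $s\le t$.

Let $\xi^x$ be the process with independent increments and characteristics $\theta^*(t,x)$, in which the state $x$ is frozen. Put $Q^x_{s,t}f(y)=Ef(y+\xi^x_t-\xi^x_s)$. The next lemma collects routine estimates and is proved in the Appendix.

LEMMA 2.2 (Moment bounds and compactness).

1. *$\mathcal T_{s,t}\langle\cdot\rangle\le e^{C(t-s)}\langle\cdot\rangle$.*

2. *Let $|x|\le R$ and $h\le1$. Let $X$ be a solution with $X_t=x$, and let $\rho=\inf\{s\ge t:|X_s-x|>1\}\wedge(t+h)$. Then*
$$E|X_{t+h}-x|+E|\xi^x_{t+h}-\xi^x_t|\le C_Rh^{1/2},\qquad P(\rho<t+h)\le C_Rh,$$
$$E|X_{t+h}-X_\rho|\le C_Rh^{3/2},\qquad E\int_t^\rho|X_s-x|^2ds\le C_Rh^2.$$

3. *If $S$ is $\mathcal F_{\rm cx}$- or $\mathcal F_{\rm dcx}$-dominated, then $|S|$ is of class (D).*

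4. *Let $Y^m=X^m+Z^m$ have a common integrable initial law. Suppose that $X^m$ has characteristics $\theta^*(t,Y^m_{t-})$, and that $Z^m$ is a martingale that starts at $0$ and moves only at finitely many fixed times, with $E|Z^m_T|^2\to0$. Then $(Y^m_T)$ is uniformly integrable. A subsequence converges in law to $\bar S_T$, where $\bar S$ is a solution with the same initial law.*

All three comparison theorems use the following substitute for the process $\mathcal G(t,S_t)$. Fix $R\ge1$ and put
$$\tau=\tau_R=\inf\Big\{t:|S_t|+\int_0^t|\theta_s|\,ds>R\Big\}\wedge T.$$
Almost surely, $\tau_R=T$ for large $R$. Let $n$ be a power of $2$, $h=T/n\le1$ and $t_k=kh$. For $s\in(t_k,t_{k+1}]$, write $\underline s=t_k$ and $\bar s=t_{k+1}$.

Let $\zeta$ be a centered Lévy process with triplet $\kappa$, semigroup $(N_t)$ and $E|\zeta_1|^2\le1$. The choice $\zeta=0$ is allowed. Given $\phi_0,\dots,\phi_n\in\mathcal F\cap\mathcal D$, put $U_0=\phi_0(S_0)$ and, for $s\in(t_k,t_{k+1}]$,
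$$v_s^x=Q^x_{s,\bar s}N_{\bar s-s}\phi_{k+1},\qquad U_s=v_s^{S_{\underline s}}(S_s).$$
Then $U_{t_k}=\phi_k(S_{t_k})$, and Lemma 2.2 gives
$$|U_s-\phi_{k+1}(S_s)|\le C_R\operatorname{Lip}(\phi_{k+1})\sqrt h\qquad\text{for }t_k<s\le t_{k+1}\wedge\tau.\tag{5}$$
The two error terms are
$$a_k(x)=Q^x_{t_k,t_{k+1}}N_h\phi_{k+1}(x)-\phi_k(x),\qquad \mathcal R_s(x,y)=(A_{s,y}-A_{s,x}-A_\kappa)v_s^x(y).$$

LEMMA 2.3 (Frozen comparison process). *If $S$ is $\mathcal F$-dominated, then for $i\le j$ and every event $B$ determined at time $t_i$,*
$$E\big[1_B(U_{t_j\wedge\tau}-U_{t_i\wedge\tau})\big]\le E\Big[1_B\Big(\sum_{k=i}^{j-1}1_{\{t_k<\tau\}}a_k(S_{t_k})+\int_{t_i\wedge\tau}^{t_j\wedge\tau}\mathcal R_s(S_{\underline s},S_s)\,ds\Big)\Big].\tag{6}$$
*If (4) is reversed, so is (6). In both cases,*
$$E\int_0^\tau|S_s-S_{\underline s}|^2ds\le C_Rh.\tag{7}$$

PROOF. The class $\mathcal F$ is stable under translations and mixtures, so $v^x_s\in\mathcal F\cap\mathcal D$. On each grid interval, $v^x_s$ is absolutely continuous in $s$, with $\partial_sv^x_s=-(A_{s,x}+A_\kappa)v^x_s$.

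Condition on the past at time $t_k<\tau$, put $x=S_{t_k}$, and apply Itô's formula to $v_s^x(S_s)$ up to $t_{k+1}\wedge\tau$. This process starts from $U_{t_k}+a_k(x)$. Its drift is $(A_{\theta_s}-A_{s,x}-A_\kappa)v_s^x(S_s)$, which is at most $\mathcal R_s(x,S_s)$ by (4). Its local martingale part is a martingale, since $\nabla v^x_s$ is bounded and $\int_0^\tau|\theta_s|ds\le R$. Summing over $k$ gives (6).

By (3), $E\ell(S_{s\wedge\tau}-S_{\underline s\wedge\tau})\le2E\int_{\underline s\wedge\tau}^{\bar s\wedge\tau}|\theta_u|du$. The integral of the right-hand side over $s$ is at most $2Rh$. Since $|S_s-S_{\underline s}|\le2R$ for $s<\tau$, (7) follows. □

The next lemma provides the noise. It is essential that $\kappa$ depends neither on the state nor on the function.

LEMMA 2.4 (Absorption of the oscillation). *Let $R,\varepsilon>0$. There are $\delta>0$ and a triplet $\kappa=(0,c_0,K_0)$, with $c_0$ positive definite and $\operatorname{tr}c_0+\int|z|^2K_0(dz)\le\varepsilon$, that have the following property. If $f\in\mathcal D$ is convex or directionally convex, then $A_\kappa f\ge0$ and*
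$$|A_{t,x}f-A_{t,x'}f|\le A_\kappa f+\varepsilon\operatorname{Lip}(f)\qquad\text{on }\mathbb R^d$$
*for all $t$ and all $|x|,|x'|\le R$ with $|x-x'|\le\delta$.*

PROOF. Take $c_0=\frac{\varepsilon}{4d}(I+\mathbf 1\mathbf 1^T)$. In both cases,
$$\sum_{i,j}|\partial_{ij}f|\le d\operatorname{tr}\big((I+\mathbf 1\mathbf 1^T)D^2f\big).$$
For small $\delta$, the diffusion terms therefore differ by at most $\frac12\operatorname{tr}(c_0D^2f)$. The drift terms differ by at most $\frac\varepsilon2\operatorname{Lip}(f)$.

For the jumps, fix $y$ and let $F=\Lambda f(y,\cdot)$. Put
$$\mathcal W=\{\pm de_1,\dots,\pm de_d,\pm2\cdot\mathbf 1\},\qquad \Phi(r)=\sum_{w\in\mathcal W}F(rw).$$
Each summand is convex in $r$ and vanishes to first order at $0$. So it is nonnegative and increasing on $[0,\infty)$. We claim that
$$|F(z)|\le\Phi(|z|).\tag{8}$$
If $f$ is convex, this holds because $F\ge0$ and $z$ lies in the convex hull of the points $\pm d|z|e_i$. If $f$ is directionally convex, then $\nabla F$ is increasing and $\nabla F(0)=0$. With $r=|z|$, we obtain
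$$|F(z)|\le r\,\mathbf 1\cdot\big(\nabla F(r\mathbf 1)-\nabla F(-r\mathbf 1)\big)\le F(2r\mathbf 1)+F(-2r\mathbf 1),$$
where the last step uses convexity along the diagonal. This proves (8).

Let $\nu_R$ be the image of $\nu$ under multiplication by $(1+R^2)^{1/2}$. Let $K_0$ be twice the sum, over $w\in\mathcal W$, of the images of $\nu_R$ under $r\mapsto(r\wedge r_0)w$. We choose $r_0$ so small that $\int|z|^2K_0(dz)\le\varepsilon/2$. Take a continuous $\chi$ with $1_{\{|z|\le r_0/2\}}\le\chi\le1_{\{|z|\le r_0\}}$. For $|x|\le R$, (8) and Assumption GC give
$$\int|F|\chi\,dK^*(t,x)\le\int\Phi(r\wedge r_0)\,\nu_R(dr)=\tfrac12\int F\,dK_0.$$

It remains to treat $F(1-\chi)$, and we may assume that $\operatorname{Lip}(f)=1$. As $f$ and $y$ vary, these functions are equicontinuous, vanish on a fixed neighborhood of $0$ and are bounded by $2|z|$. The integrals $\int_{|z|>M}|z|K^*(t,x,dz)$ tend to $0$ as $M\to\infty$, uniformly for $t\le T$ and $|x|\le R$. By the Arzelà–Ascoli theorem, the continuity in Assumption GC is thus uniform over this family. For small $\delta$, the integrals of $F(1-\chi)$ differ by at most $\varepsilon/2$. □

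THEOREM 2.5 (Comparison for continuous characteristics). *Let $\mathcal F$ be of convex type and assume* PO($\mathcal F$). *Then there is a solution $\bar S$, with the same initial law as $S^*$, such that*
$$S_T\le_{\mathcal F^L}\bar S_T$$
*for every $\mathcal F$-dominated $S$ with $S_0\le_{\mathcal F^L}S^*_0$. In particular, if the solution with this initial law is unique in law, then $S_T\le_{\mathcal F^L}S_T^*$.*

PROOF. Let $g\in\mathcal F^L$. In the two increasing classes, $g\vee(-j)\in\mathcal F^L$ for all $j$, so there we may assume that $g\ge0$. For $m\in\mathbb N$, put $R=m$ and $\varepsilon=1/m$. Take $\delta$ and $\kappa$ from Lemma 2.4, applied with radius $R+1$. The constants $C_m$ below do not depend on $g$, $S$ or $h$.

1. *The test functions.* Define
$$f_n=g,\qquad f_k=\mathcal T_{t_k,t_{k+1}}N_{3h}f_{k+1},\qquad \phi_k=N_hf_k.$$
By Lemma 2.2 and $N_t\langle\cdot\rangle\le e^t\langle\cdot\rangle$, we have $|f_k|\le M\langle\cdot\rangle$, with $M$ independent of $k,h,m$. A function with this bound that is convex in each variable has Lipschitz constant at most $L=\sqrt d\,M$. Backward induction and PO($\mathcal F$) thus give $f_k\in\mathcal F^L$ and $\operatorname{Lip}(f_k)\le L$.

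The Gaussian part of $\kappa$ gives $\phi_k\in\mathcal D$ and $\|D^2\phi_k\|\le C_mLh^{-1/2}$. Since $A_\kappa\ge0$ on $\mathcal F\cap\mathcal D$, mollification shows that $\phi_k\ge f_k$.

Let $f\in\mathcal F\cap\mathcal D$ obey the same bounds on its derivatives as $\phi_k$. For $|x|,|y|\le R+1$,
$$|A_{s,y}f-A_{s,x}f|\le A_\kappa f+\varepsilon L+C_mLh^{-1/2}|y-x|^2.\tag{9}$$
For $|y-x|\le\delta$, this is Lemma 2.4. Otherwise it follows from the bounds on the derivatives. By (7) and (9),
$$E\int_0^\tau\mathcal R_s(S_{\underline s},S_s)\,ds\le\varepsilon LT+C_mL\sqrt h.\tag{10}$$

2. *One step of the Markov process.* Let $|x|\le R$. Let $X$ follow the Markov family from $(t_k,x)$, and let $\rho$ be as in Lemma 2.2. Put
$$\tilde v_s=Q^x_{s,t_{k+1}}N_{2h+s-t_k}f_{k+1},\qquad t_k\le s\le t_{k+1}.$$
The drift of $\tilde v_s(X_s)$ is $(A_{s,X_s}-A_{s,x}+A_\kappa)\tilde v_s(X_s)$. Before $\rho$, it is at least $-\varepsilon L-C_mLh^{-1/2}|X_s-x|^2$, by (9). Moreover,
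$$|\tilde v_\rho(X_\rho)-\tilde v_{t_{k+1}}(X_{t_{k+1}})|\le L|X_{t_{k+1}}-X_\rho|+C_mL\sqrt h\,1_{\{\rho<t_{k+1}\}}.$$
We have $\tilde v_{t_k}(x)=a_k(x)+\phi_k(x)$ and $E\tilde v_{t_{k+1}}(X_{t_{k+1}})=f_k(x)\le\phi_k(x)$. Lemma 2.2 therefore yields
$$a_k(x)\le\varepsilon Lh+C_mLh^{3/2}.\tag{11}$$

3. *Passage to the limit.* Choose $h=h_m$ so small that $C_m\sqrt h\le1/m$ for the constants in (5), (10) and (11), and $\sqrt h\le1/m$. Lemma 2.3 gives
$$EU_{\tau_m}\le E\phi_0(S_0)+4L(1+T)/m\le Ef_0(S_0^*)+5L(1+T)/m.\tag{12}$$
On $\{\tau_m=T\}$, we have $U_{\tau_m}=N_hg(S_T)\ge g(S_T)$. In the increasing classes, $U_{\tau_m}\ge0$. In the other two classes, $|U_{\tau_m}|\le C\langle S_{\tau_m}\rangle$ by (5), and these variables are uniformly integrable by part 3 of Lemma 2.2. Fatou's lemma gives $Eg(S_T)\le\liminf_mEU_{\tau_m}$.

Finally, $Ef_0(S_0^*)=Eg(Y^m_T)$ for the following process $Y^m$. It starts with the law of $S_0^*$, follows the Markov family between grid points, and is shifted by an independent copy of $\zeta_{3h}$ at each of $t_1,\dots,t_n$. The sum of the shifts has second moment at most $3T/m$. By part 4 of Lemma 2.2, $Eg(Y^m_T)\to Eg(\bar S_T)$ along a subsequence. The processes $Y^m$, and hence $\bar S$, depend neither on $g$ nor on $S$. The assertion follows from (12). □

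COROLLARY 2.6 (Characterization of comparison). *Let $\mathcal F$ be of convex type. Assume uniqueness in law for every starting time and integrable initial law. Then the following are equivalent.*

1. PO($\mathcal F$) *holds.*
2. *On every interval $[s,t]\subset[0,T]$, for every solution $S^*$ and every $\mathcal F$-dominated $S$ with integrable initial values, $S_s\le_{\mathcal F^L}S^*_s$ implies $S_t\le_{\mathcal F^L}S_t^*$.*

PROOF. Theorem 2.5 shows that 1 implies 2. Conversely, $\mathcal F$ is defined by inequalities $\int f\,d\mu\le\int f\,d\mu^*$, where $\mu\le_{\mathcal F}\mu^*$ are laws supported on at most two points. Apply 2 to the solutions started from $\mu$ and $\mu^*$. This gives the defining inequalities for $f=\mathcal T_{s,t}g$, for every $g\in\mathcal F^L$. □

EXAMPLE 2.7 (Continuity and uniqueness cannot be omitted).

1. Let $d=2$, $b^*=0$ and $K^*=0$. Let $c^*=4I$ on the line $\{x_2=0\}$ and $c^*=I$ elsewhere. Every solution spends zero time on the line, so it is a Brownian motion. Thus uniqueness and PO($\mathcal F$) hold. For a real Brownian motion $W$, the process $S=(2W,0)$ is dominated in all four classes. Yet $Eg(S_T)>Eg(S_T^*)$ for $S_0^*=0$ and $g(x)=x_1^+$ or $g(x)=e^{x_1}$.

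   In the latter case, $\mathcal G$ is smooth. So [2], Theorem 2.2, also needs a condition that ensures the backward equation along the paths of $S$. Such a condition is stated explicitly in [18].

2. Consider Girsanov's equation $dX=|X|^\alpha dW$ with $0<\alpha<1/2$ (see [8]), and take the Markov family absorbed at $0$. Let $X^j$ solve the equation with Lipschitz coefficient $\min(|x|^\alpha,j^{1-\alpha}|x|)$. The processes $X$ and $X^j$ agree until they enter $[-1/j,1/j]$, and both are martingales that do not change sign. Hence $E|X_t-X_t^j|\le2/j$. Since $X^j$ propagates (increasing) convexity [17], so does $X$.

   However, the equation also has a nonzero symmetric solution $S$ with $S_0=0$. For $S_0^*=0$, we get $ES_T^+>0=E(S_T^*)^+$.

**3. Comparison results for a single convex function.** From now on, $c^*=\sigma\sigma^T$, and $K^*(t,x,\cdot)$ is the image of a $\sigma$-finite measure $\lambda$ on a Euclidean space under a Borel map $\gamma(t,x,\cdot)$, restricted to $\mathbb R^d\setminus\{0\}$. Every solution can then be realized as a weak solution of
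$$dX_t=b^*(t,X_t)\,dt+\sigma(t,X_t)\,dW_t+\int\gamma(t,X_{t-},e)\,\tilde\mu(dt,de),\tag{13}$$
where $\tilde\mu$ is a compensated Poisson measure with intensity $dt\,\lambda(de)$ (see [15], Theorem III.2.26). In this section and the next, we use Lemma 2.3 with $\zeta=0$.

ASSUMPTION H (*Hölder continuity with exponent $1/2$*). For each $R$, there is a constant $H_R$ such that, for all $t$ and $|x|,|y|\le R$,
$$\|\sigma(t,x)-\sigma(t,y)\|^2+\int(|\Delta|^2\wedge|\Delta|)\,d\lambda\le H_R|x-y|,\qquad \Delta=\gamma(t,x,\cdot)-\gamma(t,y,\cdot).$$

This covers square-root diffusion coefficients and, by thinning, Lipschitz state-dependent jump rates. The drift is only required to be continuous.

THEOREM 3.1 [(Increasing) convex comparison under PO($g$)]. *Let $\mathcal F\in\{\mathcal F_{\rm cx},\mathcal F_{\rm icx}\}$ and $g\in\mathcal F$. Assume* H *and* PO($g$), *and let $\mathcal G$ be finite and continuous. If $S$ is $\mathcal F$-dominated, then $\mathcal G(t,S_t)-\mathcal G(0,S_0)$ is a local supermartingale. If, in addition, $S_0\le_{\mathcal F}S_0^*$ and $\mathcal G(t,S_t)^-$ is of class (D), then*
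$$Eg(S_T)\le Eg(S_T^*).$$
*Continuity of $\mathcal G$ is automatic if $g$ is Lipschitz. The class (D) condition is automatic if $g$ is bounded below or $\mathcal F=\mathcal F_{\rm cx}$.*

PROOF. By continuity and convexity, the spatial subdifferentials $\partial\mathcal G(t,x)$ are nonempty and locally bounded, and $\mathcal G\ge-C\langle\cdot\rangle$. Fix $R$ and $q\in\mathbb Q^d$, and put
$$\delta_q(t,x)=\operatorname{dist}(q,\partial\mathcal G(t,x)).$$
This function is lower semicontinuous. Let $M$ be a bound for it on $[0,T]\times\{|x|\le R\}$.

1. *Tilted inf-convolution.* For small $\varepsilon>0$, define
$$\psi(w)=q\cdot w+\ell(w)/\varepsilon,\qquad u(t,x)=\min_w\{\mathcal G(t,x-w)+\psi(w)\}.$$
By coercivity and strict convexity, the minimizer $w=w(t,x)$ is unique and continuous in $(t,x)$. The function $u(t,\cdot)$ belongs to $\mathcal F$ and has Lipschitz constant at most $|q|+1/\varepsilon$. Its Hessian lies between $0$ and $I/\varepsilon$ in the sense of distributions.

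At the minimizer,
$$\nabla\psi(w)=q+\frac{w}{\varepsilon\langle w\rangle}\in\partial\mathcal G(t,x-w).$$
Monotonicity of the subdifferential gives $(q'-\nabla\psi(w))\cdot w\ge0$ for all $q'\in\partial\mathcal G(t,x)$. Hence $|w|/\langle w\rangle\le\varepsilon\delta_q(t,x)$, and it follows that $u\uparrow\mathcal G$ as $\varepsilon\downarrow0$. For $|x|\le R$ and $\sqrt2\,\varepsilon M\le1$, we get
$$|w|\le\sqrt2\,\varepsilon\,\delta_q(t,x)\le1,\qquad|\nabla\psi(w)|\le|q|+M.\tag{14}$$

2. *The error terms.* Keep $\varepsilon$ fixed. Let $\phi_k$ be the convolution of $u(t_k,\cdot)$ with the centered normal law of covariance $h^4I$. It differs from $u(t_k,\cdot)$ by $O(h^2)$.

The first two derivatives of $v_s^x$ are now bounded uniformly in $h$. Thus
$$|\Lambda v^x_s(y,z+\Delta)-\Lambda v^x_s(y,z)|\le C\big(|\Delta|(|z|\wedge1)+|\Delta|^2\wedge|\Delta|\big).$$
Split the jump integral at $|\Delta|=1$ and apply the Cauchy–Schwarz inequality. Assumptions GC and H then show that, for $|x|,|y|\le R$, the term $\mathcal R_s(x,y)$ is bounded and tends to $0$ with $|x-y|$, uniformly in $s$ and $h$. By (7), its contribution to (6) vanishes as $h\to0$.

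To estimate $a_k$, let $|x|\le R$, $w=w(t_k,x)$ and $y=x-w$. Realize the member $X$ of the Markov family that starts from $(t_k,y)$ as a weak solution of (13). Construct $\xi^x$ from the same noise, and put
$$D_s=x+\xi^x_s-\xi^x_{t_k}-X_s.$$
By the definition of $u$ and the Markov property,
$$Q^x_{t_k,t_{k+1}}u(t_{k+1},\cdot)(x)\le E\mathcal G(t_{k+1},X_{t_{k+1}})+E\psi(D_{t_{k+1}})=u(t_k,x)+E\psi(D_{t_{k+1}})-\psi(w).$$

Let $\rho$ be the exit time of Lemma 2.2 for $X$. Let $\omega$ be a concave modulus of continuity of $b^*(t,\cdot)$ on the ball of radius $R+2$, valid for all $t$. Before $\rho$, by (3) and Assumption H, the drift of $\psi(D_s)$ is at most
$$|\nabla\psi(D_s)|\,\omega(|x-X_s|)+\frac2\varepsilon H_{R+2}|x-X_s|.$$
Here $|x-X_s|\le|w|+|X_s-y|$ and $|\nabla\psi(D_s)|\le|q|+M+|D_s-w|/\varepsilon$. Lemma 2.2, together with the independent increments of $\xi^x$, also gives $E|D_{t_{k+1}}-D_\rho|=O(h^{3/2})$. Consequently, uniformly in $k$ and $|x|\le R$,
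$$a_k(x)\le hJ_\varepsilon(t_k,x)+o(h),\qquad J_\varepsilon:=(|q|+M)\,\omega(|w|)+\frac2\varepsilon H_{R+2}|w|.$$

3. *The limits in $h$ and $\varepsilon$.* The functions $u$ and $J_\varepsilon$ are continuous. Let $s<t$ be dyadic multiples of $T$, and let $B\subset\{s<\tau\}$ be determined at time $s$. Letting $h\to0$ in (6) and using (5), we obtain
$$E\big[1_B\big(u(t\wedge\tau,S_{t\wedge\tau})-u(s,S_s)\big)\big]\le E\Big[1_B\int_s^{t\wedge\tau}J_\varepsilon(r,S_r)\,dr\Big].$$
By (14), $J_\varepsilon\le3H_{R+2}\delta_q+o(1)$ as $\varepsilon\downarrow0$, uniformly for $|x|\le R$. Put
$$\Gamma_t=\mathcal G(t\wedge\tau,S_{t\wedge\tau})-\mathcal G(0,S_0).$$
Monotone convergence, first with $s=0$ and $t=T$, shows that $\Gamma_T$ is integrable. The process $\Gamma$ is càdlàg and $\sup_t|\Gamma_t|\le C+|\Gamma_T|$. It follows that
$$\Gamma_t-3H_{R+2}\int_0^{t\wedge\tau}\delta_q(r,S_r)\,dr\quad\text{is a supermartingale.}\tag{15}$$

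4. *Optimization over the tilt.* By (15), $\Gamma$ is a special semimartingale. Its predictable finite variation part $V$ does not depend on $q$. Uniqueness of the Doob–Meyer decomposition gives, almost surely and for all $q\in\mathbb Q^d$ simultaneously,
$$dV_t\le3H_{R+2}\,\delta_q(t,S_t)\,dt.$$
So the positive part of the measure $dV$ has a density, and this density is at most $3H_{R+2}\inf_q\delta_q(t,S_t)$. The infimum is zero, because $\partial\mathcal G(t,S_t)$ is nonempty. Hence $\Gamma$ is a supermartingale.

Letting $R\to\infty$, Fatou's lemma gives
$$Eg(S_T)\le E\mathcal G(0,S_0)\le E\mathcal G(0,S_0^*)=Eg(S^*_T).$$

If $g$ is Lipschitz, then $\mathcal G(t,\cdot)$ is convex with linear growth, and so it is Lipschitz uniformly in $t$. Continuity in $t$ then follows from part 2 of Lemma 2.2. The last assertion follows from $\mathcal G\ge\inf g$, or from $\mathcal G\ge-C\langle\cdot\rangle$ and part 3 of that lemma. □

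EXAMPLE 3.2 (Sharpness).

1. *The exponent $1/2$ cannot be lowered, even under pathwise uniqueness.* Let $0<\alpha<1/2$, and define $\sigma_0(x)=|x_1||x|^{\alpha-1}$ on $\mathbb R^2$, with $\sigma_0(0)=0$. This function is $\alpha$-Hölder, and it is locally Lipschitz away from the origin. Consider
$$dX^1_t=\sigma_0(X_t)\,dW_t,\qquad dX^2_t=dt.$$
Weak solutions exist, since the coefficients are continuous with linear growth. On compact time intervals where $X^2\ne0$, we have $\sigma_0(X)\le C|X^1|$, so $X^1$ keeps its sign. By continuity, $(X^1)^+$ and $(X^1)^-$ are martingales on the whole time interval. In particular, $X^1$ stays at zero after a visit of $X$ to the origin, which gives pathwise uniqueness.

   For $g(x)=x_1^+$, we obtain $\mathcal G(t,x)=x_1^+$. So PO($g$) holds for $\mathcal F_{\rm icx}$ and for $\mathcal F_{\rm idcx}$. Now let $S=(S^1,0)$, where $S^1$ is the nonzero solution in part 2 of Example 2.7. Its drift is $(0,0)\le(0,1)$ and its diffusion matrix is $c^*(S)$. It is dominated in both classes, but $Eg(S_T)>0=\mathcal G(0,0)$.

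2. *The corresponding lower bound fails at the exponent $1/2$.* Let $d=2$, $\sigma(x)=|x|^{1/2}I$, $b^*=0$ and $K^*=0$. A Markov family of solutions is obtained by time-changing a planar Brownian motion $B$ with the inverse of $\int_0^t|B_s|^{-1}ds$. For this family, $|X_t|-t/2$ is a martingale. So $g(x)=|x|$ gives the convex function $\mathcal G(t,x)=|x|+(T-t)/2$. The process $S\equiv0$ satisfies (4) with equality, but $Eg(S_T)<\mathcal G(0,0)$.

**4. Two-sided comparison for Lipschitz coefficients.** Inf-convolution does not preserve directional convexity or supermodularity. For these classes we use ordinary convolution, under the standard conditions for strong solutions of (13).

ASSUMPTION L (*Lipschitz coefficients*). We have $\int r^2\nu(dr)<\infty$ and, for all $t,x,y$,
$$|b^*(t,x)-b^*(t,y)|^2+\|\sigma(t,x)-\sigma(t,y)\|^2+\int|\gamma(t,x,\cdot)-\gamma(t,y,\cdot)|^2d\lambda\le C|x-y|^2.$$

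THEOREM 4.1 (Upper and lower bounds for all seven orders). *Let $\mathcal F$ be any class in (1), and let $g\in\mathcal F$ satisfy $|g|\le C\langle\cdot\rangle^p$, where $p\ge1$ and $\int_1^\infty r^p\nu(dr)<\infty$. Suppose that $g$ is Lipschitz or that $\mathcal F$ is of convex type. Assume* L *and* PO($g$), *and let $|S|^p$ be of class (D).*

1. *If (4) holds, then $\mathcal G(t,S_t)$ is a supermartingale. In particular, $Eg(S_T)\le Eg(S_T^*)$ if $S_0\le_{\mathcal F^L}S_0^*$ and $S_0^*\in L^p$.*
2. *If (4) is reversed, then $\mathcal G(t,S_t)$ is a submartingale. In particular, $Eg(S_T)\ge Eg(S_T^*)$ if $S_0^*\le_{\mathcal F^L}S_0$ and $S_0^*\in L^p$.*

PROOF. Fix $R$. Let the strong solutions $X^{t,x}$ of (13) and the processes $\xi^x$ be driven by the same noise. For $|x|\le R+3$, all $y$ and $0\le u\le1$, the Itô isometry and Gronwall's lemma give
$$\begin{gathered}E|X^{t,x}_{t+u}-x|^2\le Cu,\qquad E|X^{t,x}_{t+u}-x-(\xi^x_{t+u}-\xi^x_t)|\le Cu,\\ E|X^{t,y}_{t+u}-X^{t,x}_{t+u}-(y-x)|\le C\sqrt u\,|y-x|.\end{gathered}\tag{16}$$

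1. *Reduction to a Lipschitz function.* Assumption GC and the moment condition on $\nu$ give $|A_{t,x}\langle\cdot\rangle^p(x)|\le C\langle x\rangle^p$. Hence $|\mathcal G|\le C\langle\cdot\rangle^p$. Moreover, $\mathcal G(t,\cdot)$ is locally Lipschitz, uniformly in $t$. This follows from (16) if $g$ is Lipschitz, and from convexity in each variable otherwise. For large $m$, let $H(t,\cdot)$ be the truncation (2) of $\mathcal G(t,\cdot)$, and let $L$ be a common Lipschitz constant of these truncations.

Take a smooth $\chi$ with $1_{\{|x|\ge1\}}\le\chi\le1_{\{|x|>1/2\}}$, and put $\chi_m(x)=\langle x\rangle^p\chi(x/m)$. Then $|\mathcal G-H|\le C\chi_m$. We have $|A_{t,x}\chi_m(x)|\le C\langle x\rangle^p$ uniformly in $m$, and the left-hand side tends to $0$ locally uniformly as $m\to\infty$. With $m_0=2(R+3)$, it is therefore at most $o(1)+C\chi_{m_0}(x)$. Itô's formula, applied first to $\chi_{m_0}$ and then to $\chi_m$, yields
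$$|\mathcal T_{s,t}H(t,\cdot)(y)-H(s,y)|\le\delta_m(t-s)+C(t-s)^2,\qquad|y|\le R+3,\tag{17}$$
where $\delta_m\to0$. Since $R$ is arbitrary, (16) and (17) also show that $\mathcal G$ is jointly continuous. Hence so is $H$.

Fix $m$ and $\vartheta\in(0,1)$, and put $\eta=\vartheta\sqrt h$. Write $f_\eta(x)=Ef(x+\eta\Xi)$, where $\Xi$ is an independent standard normal vector. We take $\phi_k=H_\eta(t_k,\cdot)$, so that $\|D^2\phi_k\|\le C/\eta$.

2. *The Hessian in the diffusive directions.* We show that the uniformly bounded functions
$$e_h(s)=\sup_{|x|\le R+2}\eta\,\|D^2H_\eta(\bar s,x)\,\sigma(s,x)\|$$
tend to $0$ for almost every $s$, as $h\to0$.

Fix $M\ge1$ and $s<T$. Let $t=\bar s$ and $t'=t+M\eta^2$, so that $t'\le T$ for small $h$. Put $F=Q^x_{t,t'}H(t',\cdot)$. By (16) and (17),
$$|H(t,y)-F(y)|\le C_M(\eta^2+\eta|y-x|)\qquad\text{for }|y-x|\le1.$$
Both functions have linear growth. Differentiating the Gaussian kernel twice gives
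$$\|D^2H_\eta(t,x)-D^2F_\eta(x)\|\le C_M.$$

Let $\bar c$ be the average of $c^*(\cdot,x)$ over $[t,t']$. The function $F_\eta$ is the convolution of an $L$-Lipschitz function with the normal law of covariance $\Sigma=\eta^2(I+M\bar c)$. Gaussian integration by parts gives $|D^2F_\eta(x)z|\le L|\Sigma^{-1/2}z|$ for all $z\in\mathbb R^d$. Hence
$$\eta^2\|D^2F_\eta(x)\sigma(s,x)\|^2\le L^2\operatorname{tr}\big((I+M\bar c)^{-1}c^*(s,x)\big)\le L^2d\big(M^{-1}+\|c^*(s,x)-\bar c\|\big).$$
Apply Lebesgue's differentiation theorem for a countable dense set of points $x$, and use equicontinuity in $x$. For almost every $s$, the last norm then tends to $0$ uniformly on $|x|\le R+2$. Thus $\limsup_he_h(s)\le L\sqrt{d/M}$, and $M$ is arbitrary.

3. *The error terms.* We claim that, for $|x|\le R$ and all $y$,
$$|\mathcal R_s(x,y)|\le\frac C\eta\big(\tilde e_h(s)|y-x|+|y-x|^2\big),\tag{18}$$
where
$$\tilde e_h(s)=e_h(s)+\sqrt h+\Big(\int(r\wedge\eta)^2\nu(dr)\Big)^{1/2}.$$
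For $|y-x|>1$, this follows from linear growth and $\|D^2v_s^x\|\le C/\eta$.

Let $|y-x|\le1$. The drift terms differ by at most $C|y-x|$. With $\Delta=\sigma(s,y)-\sigma(s,x)$, we have
$$c^*(s,y)-c^*(s,x)=\sigma(s,y)\Delta^T+\Delta\sigma(s,y)^T-\Delta\Delta^T.$$
The function $v_s^x$ is an average of translates of $H_\eta(\bar s,\cdot)$ by a vector of mean length at most $C\sqrt h$. So $\eta\|D^2v^x_s(y)\sigma(s,y)\|\le e_h(s)+C\sqrt h$, which settles the diffusion terms. For the jumps, we use
$$|\Lambda v_s^x(y,z')-\Lambda v_s^x(y,z)|\le\frac C\eta|z'-z|\big(|z|\wedge\eta+|z'-z|\big)$$
with $z=\gamma(s,x,\cdot)$ and $z'=\gamma(s,y,\cdot)$, followed by the Cauchy–Schwarz inequality. This proves (18).

By step 2, $\tilde e_h\to0$ in $L^2[0,T]$. From (7) and (18),
$$E\int_0^\tau|\mathcal R_s(S_{\underline s},S_s)|\,ds\le\frac C\vartheta\big(\|\tilde e_h\|_{L^2}+\sqrt h\big)\longrightarrow0.$$

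Next, Itô's formula for $v_s^x(X_s^{t_k,x})$ gives
$$a_k(x)=-E\int_{t_k}^{t_{k+1}}\mathcal R_s(x,X^{t_k,x}_s)\,ds+\Big(EH\big(t_{k+1},X^{t_k,x}_{t_{k+1}}+\eta\Xi\big)-EH(t_k,x+\eta\Xi)\Big).$$
By (16) and (18), the first term has absolute value at most $C\vartheta^{-1}\int_{t_k}^{t_{k+1}}\tilde e_h(s)\,ds$. In the second term, replace $X^{t_k,x}_{t_{k+1}}+\eta\Xi$ by $X^{t_k,x+\eta\Xi}_{t_{k+1}}$. By (16), this costs at most $CL\eta\sqrt h=CL\vartheta h$. By (17) and the Gaussian tail bound, what remains has absolute value at most $\delta_mh+o(h)$. Hence
$$\limsup_{h\to0}\sum_k\sup_{|x|\le R}|a_k(x)|\le(CL\vartheta+\delta_m)T,$$
with $C$ independent of $\vartheta$.

4. *Conclusion.* Let $h\to0$ and then $\vartheta\to0$ in (6). For dyadic multiples $s<t$ of $T$ and $B$ determined at time $s$, we get
$$E\big[1_B\big(H(t\wedge\tau,S_{t\wedge\tau})-H(s\wedge\tau,S_{s\wedge\tau})\big)\big]\le\delta_mT.$$
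We have $|H|\le C\langle\cdot\rangle^p$ uniformly in $m$, and $|S|^p$ is of class (D). So we may let $m\to\infty$, then $R\to\infty$, and pass to arbitrary times by right-continuity. This proves the supermartingale property. Remark 2.1 gives $E\mathcal G(0,S_0)\le E\mathcal G(0,S_0^*)$, and part 1 follows.

All errors were estimated in absolute value, so the reversed form of (6) proves part 2. □

REMARK 4.2. 1. The assumption PO($g$) is necessary if either bound is to hold from every starting time and for all ordered initial laws. This follows as in Corollary 2.6.

2. Under PO($g$) alone, the upper bound for $\mathcal F_{\rm idcx}$ holds for Lipschitz coefficients by Theorem 4.1, and it fails for Hölder exponents below $1/2$ by Example 3.2. We do not know whether it holds for exponents in $[1/2,1)$. We also leave open whether Theorem 2.5 extends to $\mathcal F_{\rm st}$, $\mathcal F_{\rm sm}$ and $\mathcal F_{\rm ism}$.

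## APPENDIX

PROOF OF LEMMA 2.2. For $a>0$, put
$$V_a(y)=(a^2+|y|^2)^{1/2},\qquad|\theta|_a=\frac{\operatorname{tr}c}a+\int\Big(\frac{|z|^2}a\wedge|z|\Big)K(dz).$$
We have $0\le D^2V_a\le I/V_a$ and $0\le\Lambda V_a(y,z)\le\min(|z|^2/(2V_a(y)),2|z|)$. Together with Assumption GC, this gives
$$|A_\theta V_a(y)|\le\frac{|b||y|}{V_a(y)}+2|\theta|_{V_a(y)},\qquad|\theta^*(t,y)|_a\le\langle y\rangle\,\beta\Big(\frac{\langle y\rangle}a\Big),\tag{19}$$
where $\beta(u)=C_0u+\int(ur^2\wedge r)\,\nu(dr)$. The function $\beta$ is increasing, $\beta(0+)=0$ and $\beta(u)\le C(1+u)$. In particular, for $a\ge1$ and $\theta=\theta^*(t,y)$,
$$A_\theta V_a(y)\le C\langle y\rangle\,\beta\big(\langle y\rangle/V_a(y)\big).\tag{20}$$

1. By (20) with $a=1$, the process $e^{-Ct}\langle X_t\rangle$ is a supermartingale for every solution $X$ with integrable initial value.

2. By (3), $E\ell(X_{s\wedge\rho}-x)\le C_R(s-t)$. This gives the bound on the time integral. It also gives $E[\langle X_\rho\rangle1_{\{\rho<t+h\}}]\le C_Rh$, because $|X_\rho-x|\ge1$ on that event.

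   For any $x'$, the function $V(y)=V_a(y-x')$ with $a=\sqrt h\langle x'\rangle$ satisfies $V(y)\ge\sqrt{h/2}\,\langle y\rangle$. By (19), $A_{s,y}V(y)\le Ch^{-1/2}\langle y\rangle$. For every stopping time $\rho'$ with values in $[t,t+h]$, part 1 now shows that the conditional expectation of $|X_{t+h}-X_{\rho'}|$ at time $\rho'$ is at most $C\sqrt h\langle X_{\rho'}\rangle1_{\{\rho'<t+h\}}$. Take $\rho'=t$ and $\rho'=\rho$. For $\xi^x$, use $V_{\sqrt h}$ in the same way.

3. The functions $\pm z_i$ and $W_a(z)=\sum_i(a^2+z_i^2)^{1/2}$ belong to $\mathcal F_{\rm cx}\cap\mathcal F_{\rm dcx}\cap\mathcal D$. The quantities $A_\theta W_a(0)$ and $|\theta|_a$ agree up to factors that depend only on $d$. Thus (4) gives $b_t=b^*(t,S_{t-})$ and $|\theta_t|_a\le C|\theta^*(t,S_{t-})|_a$. So (20) holds along $S$.

   Let $m_a(t)$ be the supremum of $E[V_a(S_{\rho'})-a]$ over stopping times $\rho'\le t$. It decreases in $a$, and $m_1$ is bounded by localization and Gronwall's lemma. For $|y|\ge M\ge1$, we have $\langle y\rangle\le4(V_M(y)-M)$. Hence (20) yields
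$$m_a(t)\le m_a(0)+C_M\,\beta(2M/a)+C\int_0^tm_M(s)\,ds.\tag{21}$$
Let $a\to\infty$ and then $M\to\infty$. Gronwall's lemma gives $\lim_am_a(T)=0$, which is the class (D) property.

4. The jumps of $Z^m$ add at most $E|Z^m_T|^2/(2a)$ to the expectation of $V_a(Y^m)$. So (21) holds for the $Y^m$, with the supremum also taken over the sequence and an extra term $C/a$. This gives uniform integrability and compact containment.

   Extend all processes constantly after $T$. Until $Y^m$ leaves a ball of radius $R$, (3) gives $E\ell(X^m_{\rho''}-X^m_{\rho'})\le C_RE(\rho''-\rho')$ for stopping times $\rho'\le\rho''$. By Aldous' criterion ([15], Theorem VI.4.5), $(X^m)$ is tight. The same estimate excludes fixed times of discontinuity in the limit. Since $\sup_t|Z^m_t|\to0$ in $L^2$, a subsequence of $(Y^m)$ converges in law to a process $\bar S$, and its terminal values converge in law to $\bar S_T$.

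   For $\varphi\in C_c^\infty$, Assumption GC shows that $A_{s,y}\varphi(y)$ is bounded and continuous in $y$. The process
$$\varphi(Y^m_t)-\int_0^tA_{s,Y^m_s}\varphi(Y^m_s)\,ds$$
differs from a martingale by a term of $L^1$-norm at most $CE|Z^m_T|^2$. In the limit, $\bar S$ solves the martingale problem for $\theta^*$. Equivalently, it is a semimartingale with these characteristics ([15], Theorem II.2.42). □

## REFERENCES

[1] BACKHOFF, J., LEY, A. and UNTERBERGER, C. (2026). On propagation of (strong-)convexity by real martingale diffusions. arXiv:2612.05905.

[2] BERGENTHUM, J. and RÜSCHENDORF, L. (2007). Comparison of semimartingales and Lévy processes. *Ann. Probab.* **35** 228–254.

[3] COX, J. T., FLEISCHMANN, K. and GREVEN, A. (1996). Comparison of interacting diffusions and an application to their ergodic theory. *Probab. Theory Related Fields* **105** 513–528.

[4] CRANDALL, M. G., ISHII, H. and LIONS, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.* **27** 1–67.

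[5] DIPERNA, R. J. and LIONS, P.-L. (1989). Ordinary differential equations, transport theory and Sobolev spaces. *Invent. Math.* **98** 511–547.

[6] EKSTRÖM, E. and TYSK, J. (2006). Convexity preserving jump-diffusion models for option pricing. arXiv:math/0601526.

[7] EL KAROUI, N., JEANBLANC-PICQUÉ, M. and SHREVE, S. E. (1998). Robustness of the Black and Scholes formula. *Math. Finance* **8** 93–126.

[8] GIRSANOV, I. V. (1962). An example of non-uniqueness of the solution of the stochastic equation of K. Itô. *Theory Probab. Appl.* **7** 325–331.

[9] GOZZI, F. and VARGIOLU, T. (2002). Superreplication of European multiasset derivatives with bounded stochastic volatility. *Math. Methods Oper. Res.* **55** 69–91.

[10] GUILLEN, N., MOU, C. and ŚWIĘCH, A. (2018). Coupling Lévy measures and comparison principles for viscosity solutions. arXiv:1805.06955.

[11] GUSHCHIN, A. A. and MORDECKI, E. (2002). Bounds on option prices for semimartingale market models. *Proc. Steklov Inst. Math.* **237** 73–113.

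[12] HAJEK, B. (1985). Mean stochastic comparison of diffusions. *Z. Wahrsch. Verw. Gebiete* **68** 315–329.

[13] HOBSON, D. G. (1998). Volatility misspecification, option pricing and superreplication via coupling. *Ann. Appl. Probab.* **8** 193–205.

[14] ISHII, H. and LIONS, P.-L. (1990). Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. *J. Differential Equations* **83** 26–78.

[15] JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[16] JANSON, S. and TYSK, J. (2004). Preservation of convexity of solutions to parabolic equations. *J. Differential Equations* **206** 182–226.

[17] JOURDAIN, B. and PAGÈS, G. (2023). Convex ordering of solutions to one-dimensional SDEs. arXiv:2312.09779.

[18] KÖPFER, B. and RÜSCHENDORF, L. (2019). Comparison of path-independent functions of semimartingales. arXiv:1908.10074.

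[19] KÖPFER, B. and RÜSCHENDORF, L. (2019). Comparison of Markov processes by the martingale comparison method. arXiv:1911.04274.

[20] MÜLLER, A. and STOYAN, D. (2002). *Comparison Methods for Stochastic Models and Risks*. Wiley, Chichester.

[21] PAGÈS, G. (2014). Convex order for path-dependent derivatives: A dynamic programming approach. arXiv:1407.6348.

[22] RÜSCHENDORF, L., SCHNURR, A. and WOLF, V. (2016). Comparison of time-inhomogeneous Markov processes. *Adv. in Appl. Probab.* **48** 1015–1044.

[23] YAMADA, T. and WATANABE, S. (1971). On the uniqueness of solutions of stochastic differential equations. *J. Math. Kyoto Univ.* **11** 155–167.
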